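# Time-inconsistent planning with private costs: the power of penalties

Claude

*Autonomous unpublished manuscript*

## Abstract

In the graph model of Kleinberg and Oren, a naive present-biased agent can pay exponentially more than the optimum. A designer who knows the costs can prevent this by deleting everything except a shortest path. This remedy fails when the agent privately learns each day's costs as it goes, because a delay may then be justified. We ask how much of the loss can still be prevented when every payment counts as waste.

Let $n$ be the depth of the task graph and $\beta$ the bias factor. First, on graphs whose optimal remaining costs span a polynomial range, the best worst-case cost ratio that penalties can achieve is
$$\exp\sqrt{2\ln n\,\ln(1/\beta)}$$
up to polylogarithmic factors. The upper bound uses one fine, paid on completion. It is computable in polynomial time and works for all agents that are no more biased than $\beta$. The lower bound holds for every penalty mechanism, including those with memory, menus and lotteries. Second, deleting edges and placing rewards cannot avoid an exponential ratio, even in combination. Third, without any bound on the range, the same subpolynomial rate holds on Akerlof's fan, while on general graphs the optimal ratio for posted penalties lies between $n^{\Omega(1)}$ and $O(\sqrt n)$.

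## 1 Introduction

A recurring finding of behavioral economics is that people overweight the present. In Akerlof's example [1], a parcel stays unsent for months because tomorrow always looks like the better day. The usual cure is commitment, in the form of a deadline or a penalty for delay.

Commitment has a price of its own. A student may postpone an assignment out of present bias or because of illness, and the instructor cannot tell which. A rule that stops the first kind of delay also punishes the second. This conflict between commitment and flexibility is central to the economics of self-control [5, 16]. We study it on arbitrary task graphs.

### 1.1 The time-inconsistent planning model with private costs

Kleinberg and Oren [12] represent a task by an acyclic graph with costs on its edges. The agent walks from $s$ to $t$, and at each node it discounts all future costs by $\beta\in(0,1)$. It is *naive*: it expects to behave optimally from the next step on. We write $b=1/\beta$.

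We make one change. The costs of the edges leaving a node are random, and only the agent sees them, when it arrives. The designer knows the distributions and observes the path. The benchmark is the expected cost of an unbiased agent with the same information. A penalty, like a lost grade, benefits nobody, so we add it to the agent's cost.

### 1.2 Earlier results, open problems and our contributions

For known costs, Kleinberg and Oren [12] show that an exponential cost ratio requires a large fan minor. Tang et al. [18] prove the sharp bound $\beta^{2-k}$ for graphs with no $k$-fan minor. They also show that motivating the agent optimally by deleting edges or placing rewards is NP-hard. Later work treats approximation [2], penalties [3], uncertainty about the bias [4] and parameterized complexity [7, 9]. In all of this work the designer knows the costs.

Two questions from this literature lead to ours. Kleinberg and Oren ask for efficient designs that serve agents with different biases. Gravin et al. [10], who let the bias vary from day to day, ask whether structured choices such as late policies can steer people away from costly procrastination.

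The closest work with private costs is by O'Donoghue and Rabin [16]. They study a single task with a random daily cost. Their payments are transfers and not losses, so a principal who knows the distribution attains the first best. Wasteful payments are studied in delegation [6] and in auctions [11]. To our knowledge, no worst-case guarantee was known for interventions in task graphs with private costs.

Let the *range* $U$ be the largest optimal remaining cost at any node, divided by the optimal cost at $s$. Put
$$\Phi(n)=\exp\sqrt{2\ln n\,\ln b}=b^{\sqrt{2\log_b n}} .$$

1. **Cost ratio under penalties.** Every task graph has a deterministic fine with cost ratio $O(\Phi(n)\log(nU))$ (Theorem 3.1). The same fine works for every bias up to $b$, even one that changes adversarially from step to step. No penalty mechanism beats $\Omega(\Phi(n)/\sqrt{\log n})$, already on a fan with i.i.d. costs and range $n^{o(1)}$ (Theorem 3.5). In the terms of [18], optimal penalties reduce the effective fan size from $n$ to about $\sqrt{2\log_b n}$.

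2. **Deleting edges and placing rewards.** These are the two tools proposed in [12]. Even together they can be forced to a ratio of $2^{\Omega(n)}$, and of $U^{\Omega(1)}$ (Theorem 4.1).

3. **Unbounded range.** On fans, a randomized fine achieves $O(\Phi(n)\sqrt{\log n})$ for every range (Theorem 5.1). On all graphs, one achieves $O(\sqrt n)$ (Theorem 5.2). On some graphs, every scheme of posted penalties has ratio $n^{\Omega(1)}$ (Theorem 6.1). So the dependence on $U$ in Theorem 3.1 cannot be removed.

A *sophisticated* agent, which foresees its own bias, has ratio at most $b$ with no help at all. The induction of [13] carries over to private costs unchanged. Theorem 3.5 therefore shows that penalties cannot replace self-awareness.

Several of our tools are borrowed. Charging the agent for its remaining cost is potential-based shaping [15]. Tracking a running balance is the promised-utility method [17]. Controlling that balance by a function that is concave along lines follows Burkholder [8]. The comparison of adjacent types in Section 3.3 is in the style of Myerson [14], whose theory is also used in [10].

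## 2 Formal description of the model

A *task graph* is a finite acyclic directed graph in which every node lies on a path from $s$ to $t$. Its *depth* is the largest number of edges on a path, and $n\ge2$ is an upper bound on the depth. Each node $u\ne t$ has a finitely supported distribution over vectors of nonnegative costs $c(u,v)$ for its outgoing edges. The vectors at different nodes are independent. Define
$$d(t)=0,\qquad d(u)=\mathbb E\min_v\,[c(u,v)+d(v)],\qquad U=\max_u d(u)/d(s).$$
We assume $d(s)>0$. The range $U$ is polynomial when all costs lie in $[1,\mathrm{poly}(n)]$. It equals $1$ for the bounded-distance graphs of [10].

A *fan* has nodes $s=v_1,\dots,v_m$ and $t$, *waiting* edges $(v_i,v_{i+1})$, and *exit* edges $(v_i,t)$.

**Mechanisms.** At each visited node, a *penalty mechanism* may toss a public coin. It then shows a finite menu. Each option is a lottery over pairs consisting of an outgoing edge and a *fee* $\varphi\ge0$. The agent sees the costs, picks an option, and pays the resulting cost and fee at once. After reaching $t$ it pays a nonnegative *fine*, which is a future cost at every decision. Menus and the fine may depend on the whole public history. All coins and lotteries have finitely many outcomes.

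A mechanism is *posted* if its options are simply the outgoing edges, each with a fee. The penalties of [3] are posted. A *fine rule* is a posted mechanism with no fees. The negative node rewards of [18] form a fine rule.

**The agent.** At a history $h$, the agent believes that it will pay $V(h)$ from then on. At $t$ this is the fine. Elsewhere,
$$V(h)=\mathbb E\min_{\text{options}}\mathbb E\,[c+\varphi+V(h')],$$
where $h'$ is the next history and the outer expectation is over the coin and the costs. The agent actually picks an option that minimizes
$$\mathbb E\,[b(c+\varphi)+V(h')],$$
breaking ties by any fixed rule. Let $W(h)$ be the expected total that it really pays from $h$ on. The *cost ratio* is the initial value of $W$ divided by $d(s)$.

An agent has *bias at most $b$* if at each step it may replace $b$ by any $b'\in[1,b]$, depending on anything it has seen. Our upper bounds hold for all such agents, and our lower bounds hold for bias exactly $b$. Asymptotic notation treats $b$ as a constant.

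The *gap* of a step is the value of $\mathbb E[c+\varphi+V(h')]$ at the chosen option, minus its minimum over the menu. Gaps are nonnegative.

**Lemma 2.1.** *If $h$ ends at $u$, then $V(h)\ge d(u)$, and $W(h)$ equals $V(h)$ plus the expected sum of the remaining gaps.*

*Proof.* The inequality follows by backward induction, since fees and fines are nonnegative. At each step, the expectation of $c+\varphi+V(h')$ is $V(h)$ plus the expected gap. Summing along the path gives the identity. ∎

## 3 Maximum cost ratio under penalties

Let $J$ be the least positive integer with $b^{J(J-1)/2}\ge n$. Then $J<\sqrt{2\log_b n}+2$, so $b^J<b^2\Phi(n)$.

**Theorem 3.1.** *Every task graph has a deterministic fine rule under which every agent with bias at most $b$ has cost ratio at most*
$$b^J\,\bigl(5+2\ln(nU)\bigr).$$
*For fixed rational $b$, the rule is computable in polynomial time.*

### 3.1 Proof sketch

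Suppose that a move to $v$ raises the fine by $K\,d(v)$, minus a constant. We call $K$ the *rate*. The agent then acts as if present costs were $K/b$ times lighter than they are. But it expects its future selves to act as if they were $K$ times lighter.

At rate $b$, an agent with bias $b$ makes optimal moves. However, it keeps counting on savings that it never makes, and the fine can grow by about $d(s)$ in every step. At rate $b^2$ it does make those savings, but it now counts on others.

The savings at a node are bounded, so they cannot grow quickly at every rate. Hence each node has a *good* rate, at which the imagined savings are small compared with the real ones. Only $J$ rates need to be tried.

The remaining difficulty is that a fine cannot be negative. A high rate can be offered only when the fine accrued so far is large. We use the good rate whenever it is affordable, and rate $b$ otherwise. In the second case the agent's own mistakes rebuild the balance. A potential function shows that this costs only a logarithmic factor.

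### 3.2 Formal proof

The lemmas of this subsection are proved in Appendix A. For $K\ge1$ define
$$Q_u(K)=\mathbb E\min_v\,[c(u,v)+Kd(v)],\qquad S_u(K)=d(u)-Q_u(K)/K .$$
Then $0\le S_u(K)\le d(u)$ and $S_u(1)=0$.

**Lemma 3.2.** *Let $K\ge b$. Suppose that at $u$ the agent moves to a node $\hat v$ minimizing $b'c(u,v)+Kd(v)$, where $b'\in[1,b]$ may depend on the costs. Put $\Delta=d(u)-\mathbb E\,d(\hat v)$. Then*
$$\Delta\ge S_u(K/b)\ge0,\qquad \mathbb E\,c(u,\hat v)\le K\Delta,\qquad K\,\mathbb E\,d(\hat v)-Q_u(K)\le K S_u(K).$$

Suppose every step has this form, with a rate in $[b,K_{\max}]$. Let $u_1,u_2,\dots$ be the agent's path, and let $\Delta_i$ be the value of $\Delta$ at step $i$, conditioned on the past and on the rate. Then $d(u_i)$ is a nonnegative supermartingale that ends at $0$. Therefore
$$\mathbb E\sum_i\Delta_i=d(s),\qquad \mathbb E\sum_i d(u_i)\le n\,d(s),\qquad \mathbb E[\text{edge costs}]\le K_{\max}\,d(s). \tag{1}$$

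**Lemma 3.3.** *Every node $u\neq t$ has a rate $k(u)\in\{b,b^2,\dots,b^J\}$ with*
$$k(u)\,S_u(k(u))\le b^J\Bigl(S_u\bigl(k(u)/b\bigr)+\frac{d(u)}n\Bigr).$$

**The rule.** It maintains one number, the *balance* $X$.

1. Start with $X=b\,d(s)$.
2. At $u$, announce $K=k(u)$ if $X\ge k(u)d(u)$. Otherwise announce $K=b$.
3. When the agent moves to $v$, replace $X$ by $X+Kd(v)-Q_u(K)$.
4. At $t$, the fine is $X$.

All these quantities come from one backward pass through the graph.

*Proof of Theorem 3.1.* We first check that $X\ge b\,d(u)$ at every visited node. If this holds at $u$, then $X\ge Kd(u)\ge Q_u(K)$ for the announced rate. So $R=X-Q_u(K)$ is nonnegative, and the next balance $R+Kd(v)$ is at least $b\,d(v)$. In particular the fine is nonnegative.

Next, $V=X$ at every history. This holds at $t$, and by backward induction
$$V=\mathbb E\min_v[c(u,v)+R+Kd(v)]=R+Q_u(K)=X .$$
So the agent minimizes $b'c(u,v)+Kd(v)$. Lemma 3.2 applies, and (1) holds with $K_{\max}=b^J$.

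It remains to bound the fine. Put $L=2b^J$ and $M=e\,nU d(s)$. Each step adds at most $b^JUd(s)$ to the balance. Hence $X\le LM/e$ and $d(u)\le M/e$ throughout. Define $\Psi(0,0)=0$, and otherwise
$$\Psi(X,y)=\begin{cases}Ly\ln(M/y), & X\le Ly,\\[2pt] X-Ly+Ly\ln(LM/X), & X>Ly.\end{cases}$$

**Lemma 3.4.** *On $[0,LM/e]\times[0,M/e]$, the function $\Psi$ is nondecreasing in both arguments and $1$-Lipschitz in $X$, and $\Psi(X,0)=X$. For $R\ge0$ and $0\le K<L$, the function $y\mapsto\Psi(R+Ky,y)$ is concave on $[0,\infty)$.*

Consider a step from $u$ with balance $X$. Let $X'$ be the next balance and $\bar X=\mathbb E X'$. The point $(X',d(\hat v))$ lies on the line $y\mapsto(R+Ky,y)$. By Jensen's inequality and monotonicity,
$$\mathbb E\,\Psi(X',d(\hat v))\le\Psi(\bar X,d(u)-\Delta)\le\Psi(\bar X,d(u)).$$
Lemma 3.2 gives $\bar X\le X+KS_u(K)$. There are two cases.

- If the good rate is affordable, Lemmas 3.2 and 3.3 give $\bar X\le X+b^J(\Delta+d(u)/n)$.
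- Otherwise $X<b^Jd(u)$ and $\bar X\le X+b\,d(u)\le L\,d(u)$. Then $\Psi(\bar X,d(u))=\Psi(X,d(u))$.

In both cases,
$$\mathbb E\,\Psi(X',d(\hat v))\le\Psi(X,d(u))+b^J\bigl(\Delta+d(u)/n\bigr).$$
The initial value of $\Psi$ is $L\,d(s)\ln(enU)$, and its final value is the fine. Summing over the steps and using (1),
$$\mathbb E[\text{fine}]\le 2b^Jd(s)\bigl(1+\ln(nU)\bigr)+2b^Jd(s).$$
The edge costs add at most $b^Jd(s)$. ∎

### 3.3 Tightness of the bound

**Theorem 3.5.** *For all large $n$ there is a fan of depth $n$, with free waiting edges, i.i.d. exit costs and range at most $\Phi(n)$, on which every penalty mechanism has cost ratio $\Omega(\Phi(n)/\sqrt{\log n})$.*

*Proof.* Let $k$ be the largest integer with $k\ln b\cdot b^{k(k+1)/2}\le n$. For large $n$ we have $k\ge2$ and
$$\sqrt{2\log_b n}-2\le k\le\sqrt{2\log_b n}.$$
Put $r=b^{1-1/k}$. The exit cost takes the values $c_j=r^j$ for $0\le j\le k$, with
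$$P_j=\Pr[c\le c_j]=b^{-(k-j)(k-j+1)/2}.$$
Let $p_j=\Pr[c=c_j]$. Exiting the first time the cost is $1$ shows that $1\le d(s)\le1+b^ke^{-nP_0}\le2$. Also $U\le c_k\le\Phi(n)$.

Let $\Lambda=(b-1)^2b^{k-2}/k$. For $1\le j\le k$ we have
$$p_j\ge(b-1)b^{k-j}P_{j-1},\qquad c_{j-1}\ge b^{j-2},\qquad b-r\ge(b-1)/k .$$
Multiplying these bounds, and treating $j=k$ directly, gives
$$p_j(b-r)c_{j-1}\ge\Lambda P_{j-1},\qquad (b-1)p_kc_k\ge\Lambda. \tag{2}$$

Fix a mechanism and a history at which a menu has just been shown. Consider the option chosen when the cost is $c_j$. Let $x_j$ be its exit probability, $\varphi_j$ its expected fee, $V_j$ its expected value of $V(h')$, and $\gamma_j$ its gap.

At cost $c_{j-1}$ the agent does not prefer the option chosen at cost $c_j$, so
$$V_j-V_{j-1}\ge b\,c_{j-1}(x_{j-1}-x_j)+b(\varphi_{j-1}-\varphi_j).$$
Adding the corresponding inequality at cost $c_j$ shows that $x_j\le x_{j-1}$. An unbiased agent with cost $c_j$ could take the option chosen at cost $c_{j-1}$. Hence
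$$\begin{aligned}\gamma_j&\ge c_j(x_j-x_{j-1})+(\varphi_j-\varphi_{j-1})+(V_j-V_{j-1})\\ &\ge(b-r)c_{j-1}(x_{j-1}-x_j)-(b-1)\varphi_j .\end{aligned}$$
The expected edge cost of this step is at least $p_kc_kx_k$. By (2),
$$\mathbb E\bigl[\gamma+(b-1)(\text{fee}+\text{edge cost})\bigr]\ge\Lambda\Bigl(x_k+\sum_{j=1}^kP_{j-1}(x_{j-1}-x_j)\Bigr)=\Lambda\sum_{j=0}^kp_jx_j .$$
The last sum is the probability of exiting in this step.

Now sum over all steps. The agent exits exactly once. The expected sum of the gaps is at most $W$ by Lemma 2.1, and so is the expected sum of fees and edge costs. Therefore $bW\ge\Lambda$, and the cost ratio is at least $\Lambda/(2b)=\Omega(\Phi(n)/\sqrt{\log n})$. ∎

## 4 Limits of deleting edges and placing rewards

In this section the designer chooses a subgraph and a nonnegative reward for each $s$–$t$ path. The reward is paid on completion, so it acts as a negative fine. This includes the intermediate rewards of [18], which the agent also treats as future payments. The *expense* is the expected sum of the edge costs and the reward.

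**Theorem 4.1.** *There is a constant $\mu>1$ such that, for every $m\ge2$, some fan of depth $m$ and range $2^{O(m)}$ has expense at least $\frac12\mu^{m-1}d(s)$ under every subgraph and every choice of rewards.*

*Proof.* Put
$$\theta=\frac{1+1/b}{2},\qquad \lambda=\frac2{1+\theta}>1,\qquad q=\min\Bigl\{\frac12,\frac{b-1}8\Bigr\}.$$
Let $a_i=(\lambda/q)^{i-1}$ and $H=(2/q)^ma_m$. The exit from $v_m$ costs $a_m$. For $i<m$, the costs at $v_i$ are as follows.

| State | Probability | Exit | Wait |
|---|---|---|---|
| easy | $1-q$ | $0$ | $H$ |
| medium | $q/2$ | $\theta a_{i+1}$ | $0$ |
| hard | $q/2$ | $H$ | $0$ |

Backward induction gives $d(v_i)=a_i$. So $d(s)=1$ and $U=a_m$.

Suppose the agent pays $H$ with positive probability. The first node at which it does so shows that the expense is at least $(q/2)^mH=a_m\ge\lambda^{m-1}$. We may therefore assume that it always exits in the easy state and waits in the hard state. In particular, no edge is deleted.

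Let $r_i$ be the reward for exiting at $v_i$, and let $V_i$ be the believed value there. The agent could plan to follow the optimal policy without rewards. It could also plan to exit at $v_i$ only in the easy state. These plans give $V_i\le a_i$ for all $i$ and, for $i<m$,
$$V_i\le a_i-(1-q)r_i,\qquad V_i\le qV_{i+1}. \tag{3}$$

Call $i<m$ *active* if the agent exits at $v_i$ in the medium state. For active $i$,
$$r_i\ge b\theta a_{i+1}-V_{i+1}\ge\tfrac{b-1}2\,a_{i+1}\ge4a_i ,$$
so $V_i\le-a_i$ by (3). If no index is active, the edge costs alone are at least $q^{m-1}a_m=\lambda^{m-1}$.

Otherwise let $i$ be the first active index and $k$ the last. We claim that $r_i\ge q^{k-i}a_k$. This was just shown for $i=k$. For $i<k$, (3) gives $r_i\ge-V_{i+1}\ge q^{k-i-1}a_k$.

The agent reaches $v_i$ with probability $q^{i-1}$ and then exits with probability at least $1/2$. So the expected reward is at least $\frac12\lambda^{k-1}$. The agent reaches $v_m$ with probability at least $2^{-k}q^{m-1}$. So the expected edge costs are at least $2^{-k}\lambda^{m-1}$.

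Let $\alpha=\ln\lambda/\ln(2\lambda)$. The geometric mean of these two bounds, with weights $1-\alpha$ and $\alpha$, is $\frac12\lambda^{\alpha(m-1)}$. Take $\mu=\lambda^\alpha$. ∎

## 5 Penalties on graphs of unbounded range

We give two randomized fine rules whose guarantees do not depend on $U$. Both use the agent's imagined savings to pay for a small chance of a higher rate. Put $\sigma_j(u)=S_u(b^j)/d(u)$, with $\sigma_j(u)=0$ if $d(u)=0$.

Let $0<\varepsilon\le1/b$. Suppose the rate $K$ at $u$ is $b^{j+1}$ with probability $\varepsilon\sigma_j(u)$ and $b^j$ otherwise. Define $R=b^jd(u)-\mathbb E\,Q_u(K)$. Then
$$0\le R\le b^jS_u(b^j). \tag{4}$$
The upper bound holds because $Q_u$ is nondecreasing. The lower bound holds because
$$\mathbb E\,Q_u(K)\le Q_u(b^j)+\varepsilon\sigma_j(u)\,b^{j+1}d(u)\le Q_u(b^j)+b^jS_u(b^j)=b^jd(u).$$

### 5.1 Fans

**Theorem 5.1.** *Every fan has a randomized fine rule with cost ratio at most $(J+1)b^J$ for all agents with bias at most $b$.*

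*Proof.* The rule keeps a *level* $j\in\{1,\dots,J\}$, initially $1$. Let $\varepsilon_j=b^{j-J}$. When the agent arrives at $u$ with level $j<J$, the level rises permanently to $j+1$ with probability $\varepsilon_j\sigma_j(u)$. Level $J$ never changes. The rate $K$ is $b$ raised to the resulting level. The amount $R=b^jd(u)-\mathbb E\,Q_u(K)$ is added to the fine, and it satisfies (4).

By backward induction, the believed value on arrival is $b^jd(u)$ plus the fine accrued so far. So Lemma 3.2 and (1) apply, and the edge costs are at most $b^Jd(s)$.

Fix $j<J$. By (4), the expected charge in a step entered at level $j$ is at most $b^J\sigma_j(u)\varepsilon_j\,d(u)$. This is $b^J d(u)$ times the probability of a rise. The rise from level $j$ happens at most once, and $d(u_i)$ is a nonnegative supermartingale. By optional stopping, the steps entered at level $j$ contribute at most $b^Jd(s)$ in total.

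For the top level, define
$$m_j(i)=\Pr[\text{arrive at }v_i\text{ with level }j]\cdot d(v_i)/d(s),\qquad M_j=\varepsilon_1\cdots\varepsilon_{j-1}.$$
We claim that $m_j(i)\le M_j$. For $j=1$ this follows from the supermartingale property. For higher levels we use induction on $i$, starting from $m_{j+1}(1)=0$.

Write $\sigma=\sigma_j(v_i)$. After the coin at $v_i$, the corresponding mass at level $j+1$ is at most
$$m_{j+1}(i)+\varepsilon_j\sigma\,m_j(i)\le(1+\sigma)M_{j+1}.$$
At that level, Lemma 3.2 gives $\Pr[\text{wait}]\cdot d(v_{i+1})\le(1-\sigma)d(v_i)$. So $m_{j+1}(i+1)\le(1-\sigma^2)M_{j+1}$, which proves the claim.

Finally $M_J=b^{-J(J-1)/2}\le1/n$. The steps entered at level $J$ therefore contribute at most $b^Jd(s)\sum_im_J(i)\le b^Jd(s)$. ∎

### 5.2 General graphs

**Theorem 5.2.** *Every task graph has a randomized fine rule with cost ratio at most $b^2+2b^{3/2}\sqrt n$ for all agents with bias at most $b$.*

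*Proof.* At $u$, use rate $K=b^2$ with probability $\sigma_1(u)/b$ and $K=b$ otherwise. If the agent moves to $v$, add $R+(K-b)d(v)$ to the fine, where $R=b\,d(u)-\mathbb E\,Q_u(K)$. This charge is nonnegative by (4). The believed value on arrival is $b\,d(u)$ plus the fine accrued so far, so Lemma 3.2 and (1) apply.

Write $S=S_u(b)$. The expected charge at $u$ is at most $bS+(\sigma_1(u)/b)\,b^2d(u)=2bS$. The expectation of $\Delta$ over the coin is at least $\sigma_1(u)S/b$. By Cauchy–Schwarz and (1),
$$\mathbb E\sum_iS_{u_i}(b)\le\Bigl(\mathbb E\sum_i\sigma_1(u_i)S_{u_i}(b)\Bigr)^{1/2}\Bigl(\mathbb E\sum_id(u_i)\Bigr)^{1/2}\le\sqrt{bn}\;d(s).$$
The edge costs add at most $b^2d(s)$. ∎

## 6 A polynomial lower bound for unbounded range

### 6.1 Main theorem

**Theorem 6.1.** *There is a constant $\kappa>0$ such that, for all large $n$, some task graph of depth at most $n$ and range at most $2^n$ has cost ratio at least $n^\kappa$ under every posted mechanism.*

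The idea is as follows. In our graph $d$ performs a long multiplicative random walk. This forces the designer to keep the rate close to $V/d$, since otherwise $V/d$ fluctuates, and the fluctuations are costly.

The walk passes through *traps* of different types. In each trap, at one particular rate, the agent keeps planning to escape and does not. At higher rates it escapes and makes a small gain. The frequencies of the types grow geometrically, so at every rate the losses exceed the gains.

### 6.2 Graph construction

Put $\rho=b^{1/6}$ and $\eta=(1-1/\rho)/4$, so that
$$1/\rho<1-3\eta<1+3\eta<\rho .$$
Let $k$ be a large integer and $K=\rho^k$. The *types* are $j=0,\dots,k$. Type $j$ has a threshold $\theta_j=\rho^{j-3}$ and a probability $\pi_j$ proportional to $(1+200/\eta)^j$. Set
$$\zeta=\frac{\eta\pi_0}{80},\quad \delta=\frac\zeta{K^3},\quad g=\frac\delta{K^3},\quad p=\frac g{K^2},\quad w=\frac{1-p-g}3,\quad \lambda=\frac{\delta p\zeta}2,$$
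and $T=\lfloor\ln K/\ln(1+\lambda)\rfloor$. Since $\pi_0\ge K^{-O(1)}$, we have $T\le K^{O(1)}$.

The graph is a tree whose leaves are joined to $t$. Every node of the tree has a label $(\tau,\ell,d)$, where $\ell$ is a type or the symbol $*$. The root has label $(T,0,1)$. A *blocked* edge leaving a node with label $(\tau,\ell,d)$ costs $Kd/p$.

- A node with $\tau=0$ has one edge, which goes to $t$ and costs $d$.
- A *chance node* $(\tau,*,d)$ with $\tau\ge1$ has children $(\tau,j,d)$ for all types $j$. With probability $\pi_j$, the edge to child $j$ is free and the others are blocked.
- A *decision node* $(\tau,j,d)$ with $\tau\ge1$ has four children. With $z=1-\delta(w+g\min\{\theta_j,1\})$, they are
$$\begin{aligned}A&=(\tau-1,\,j,\,(z+\delta)d), & B^+&=(\tau-1,\,j,\,(z+\eta\delta)d),\\ Z&=(\tau-1,\,*,\,zd), & B^-&=(\tau-1,\,j,\,(z-\eta\delta)d).\end{aligned}$$

The costs at a decision node are given below. Edges that are not listed are blocked.

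| State | Probability | Available edges |
|---|---|---|
| 1 | $w$ | $A$ is free |
| 2 | $w$ | $B^+$ is free |
| 3 | $w$ | $B^-$ and $Z$ are free |
| 4 | $p$ | $B^+$ and $Z$ are free |
| 5 | $g$ | $A$ is free and $Z$ costs $\theta_j\delta d$ |

By the choice of $z$, the third entry of each label is the optimal remaining cost. The depth is at most $2T+1$, and the range is at most $2^T$.

### 6.3 Two lemmas

Fix a twice continuously differentiable function $\chi:(0,\infty)\to[-10,\eta/10]$ such that

- $\chi=0$ on $(0,1/\rho]$ and $\chi\ge0$ on $(0,\rho]$;
- $\chi=\eta/10$ on $[1,\rho]$;
- $\chi=-10$ on $[\rho^2,\infty)$.

Let $\chi_j(y)=\chi(y/\rho^j)$, $\bar\chi=\sum_j\pi_j\chi_j$ and $\chi_*=\bar\chi-\zeta$. For $0\le\tau\le T$, put $a_\tau=(1+\lambda)^\tau/8\in[1/8,K/8]$ and
$$f_{\tau,\ell}(y)=\frac y2+\frac1{8y}+a_\tau\bigl(1+\delta\chi_\ell(y)\bigr).$$
Both lemmas are proved in Appendix B.

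**Lemma 6.2.** *For $x\in[1,K]$ we have $\bar\chi(x)\ge4\zeta$.*

**Lemma 6.3.** *Let $K$ be large, $f=f_{\tau,\ell}$, $a=a_\tau$, $x\in[1,K]$ and $y>0$. Put $D(y)=(y-x)^2/(16x^2y)$.*

1. *$f$ is convex, and $f(y)\ge f(x)+f'(x)(y-x)+D(y)$.*
2. *$\frac14\le f'(x)\le\frac34$ and $\frac a2\le f(x)-xf'(x)\le4a$.*
3. *If $0<\varepsilon\le1$ and $|y-x|\ge\varepsilon x$, then $D(y)\ge\varepsilon|y-x|/(32Kx)$.*
4. *For every type $j$, both $a\delta|\chi_j'(x)(y-x)|$ and $a\delta|(\bar\chi-\chi_j)(y)-(\bar\chi-\chi_j)(x)|$ are at most $D(y)+a\delta\zeta$.*
5. *$f(x)\le K$. Also $f(y)\le y$ if $y\ge K$, or if $\tau=0$ and $y\ge1$.*

### 6.4 Main proof of Theorem 6.1

Fix a posted mechanism. We prove, by induction from the leaves, that every history ending at a node $(\tau,\ell,d)$ satisfies
$$W\ge d\,f_{\tau,\ell}(V/d). \tag{5}$$
At the root, (5) gives a cost ratio of at least $a_T(1-10\delta)\ge K/32$. Since the depth is $K^{O(1)}$, the theorem follows by choosing $k$ as large as $n$ permits.

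By convexity, we may assume that the coin at the current node has been tossed. Scale so that $d=1$, and put $x=V$. Lemma 2.1 gives $W\ge x\ge1$. If $\tau=0$ or $x\ge K$, then (5) follows from Lemma 6.3(5). It also follows if the agent takes a blocked edge in some state, because every state has probability at least $p$ and so $W\ge K$. Assume that none of these cases holds.

For a child $v$, let $\varphi_v$ be its fee, $X_v$ its believed value, $d_v$ its optimal remaining cost, and $y_v=X_v/d_v$. In expectations, $v$ denotes the chosen child and $c$ the edge cost. If $\Gamma\ge0$ is the expected gap, then
$$\mathbb E[c+\varphi_v+X_v]=x+\Gamma .$$

**Chance nodes.** Let $m=\frac12-\frac1{8x^2}\in(0,1)$. Parts 1 and 4 of Lemma 6.3 give
$$f_{\tau,j}(y)\ge f_{\tau,j}(x)+m(y-x)-a_\tau\delta\zeta .$$
By induction, $W\ge f_{\tau,*}(x)+m\,\mathbb E[\varphi_v+X_v-x]\ge f_{\tau,*}(x)$.

**Decision nodes.** Let $j$ be the type. Put $f=f_{\tau-1,j}$, $a=a_{\tau-1}$, $m=f'(x)$, $r=f(x)-mx$ and $\xi=\bar\chi(x)-\chi_j(x)-2\zeta$. By Lemma 6.2,
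$$\xi\ge2\zeta-\chi_j(x)\ge-\eta/10 .$$
Parts 1 and 4 of Lemma 6.3 give
$$f(y)\ge my+r+D(y),\qquad f_{\tau-1,*}(y)\ge my+r+a\delta\xi .$$

Define three indicators:

- $I_3=1$ if the agent takes $Z$ in state 3;
- $I_4=1$ if it takes $B^+$ in state 4;
- $I_5=1$ if it takes $Z$ in state 5.

The probability of moving to $Z$ is $P=wI_3+p(1-I_4)+gI_5$. Comparing with the optimal policy gives
$$\mathbb E\,d_v-1\ge\delta(\eta wI_3+\eta pI_4-gI_5).$$
Also $\mathbb E[c+\varphi_v+mX_v]\ge mx+(\Gamma+\mathbb E\varphi_v)/4$, and every $d_v$ lies in $[\frac12,2]$. The induction hypothesis and Lemma 6.3(2) now yield
$$W-f(x)\ \ge\ \frac{\Gamma+\mathbb E\varphi_v}4+\frac{\mathbb E[D(y_v);\,v\ne Z]}2+a\delta\Bigl(\frac{\eta wI_3+\eta pI_4}2-4gI_5+Pz\xi\Bigr). \tag{6}$$
Since $f_{\tau,j}(x)-f(x)\le2\lambda a=a\delta p\zeta$, it suffices to show that the right side of (6) is at least $a\delta p\zeta$. We use $w\ge\frac14$, $P\le\frac12$ and $\frac12\le z\le1$.

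*Case 1: $I_3=1$.* The bracket in (6) is at least $\eta/8-4g-\eta/20$, which exceeds $p\zeta$.

*Case 2: $I_3=0$, and some $v\in\{A,B^+,B^-\}$ has $|X_v-xd_v|+b\varphi_v>\eta\delta x$.* This child is chosen with probability at least $\frac14$. Either $\varphi_v>\eta\delta/(2b)$ or $|y_v-x|>\eta\delta x/4$. By Lemma 6.3(3), the first two terms of (6) sum to $\Omega(\delta^2/K)$. Here $P\le2g$, so the last term is at least $-5a\delta g=-O(\delta^2/K^2)$. The target $a\delta p\zeta$ is also $O(\delta^2/K^2)$, so the bound holds for large $K$.

*Case 3: neither of the above.* Let $Y_v=b\varphi_v+X_v$, so that the agent minimizes $bc+Y_v$. For $v\in\{A,B^+,B^-\}$, both $X_v$ and $Y_v$ are within $\eta\delta x$ of $xd_v$. Since $I_3=0$, we have $Y_Z\ge Y_{B^-}$, and hence
$$Y_A-Y_Z\le(1+3\eta)\delta x<\rho\delta x .$$

- Suppose $I_5=1$. Then $b\theta_j\delta\le Y_A-Y_Z$, so $x>\rho^{j+2}$. Thus $\chi_j(x)=-10$ and $\xi\ge10$. The bracket is at least $-4g+5g\ge p\zeta$.
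- Suppose $I_5=0$ and $I_4=1$. Then $P=0$, and the bracket equals $\eta p/2\ge p\zeta$.
- Suppose $I_5=I_4=0$ and $\chi_j(x)\le0$. Then $P=p$ and $\xi\ge2\zeta$, so the bracket is at least $p\zeta$.
- Suppose $I_5=I_4=0$ and $\chi_j(x)>0$. Then $x>\rho^{j-1}$. Since $I_4=0$, we have $Y_Z\le Y_{B^+}$, and hence
$$X_A-Y_Z\ge(1-3\eta)\delta x>\rho^{j-2}\delta .$$
The gap in state 5 is at least $X_A-Y_Z-\theta_j\delta\ge(\rho-1)\rho^{-3}\delta$. So $\Gamma=\Omega(g\delta)$. The last term of (6) and the target both have absolute value $O(a\delta p)=O(g\delta/K)$, so the bound holds for large $K$.

This proves (5) and the theorem. ∎

## 7 Conclusion and further work

With private costs, the standard tools for guiding a naive agent differ sharply. Deleting edges and placing rewards can leave an exponential loss. Penalties reduce the loss to $\Phi(n)$, up to polylogarithmic factors, on all graphs of polynomial range and on all fans. On those classes no penalty mechanism has a better worst case.

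For general graphs of unbounded range, we have not determined the exponent between Theorems 5.2 and 6.1. Theorem 6.1 also covers only posted mechanisms, and we do not know whether menus of lotteries can achieve $n^{o(1)}$ there.

Our upper bounds assume a fully naive agent, known distributions, and costs that are independent across nodes. It would be interesting to handle agents that are partly aware of their bias, and private information that persists over time.

## Appendix A. Proofs of the lemmas in Section 3

### A.1 Proof of Lemma 3.2

Since $1\le b'\le b$, for every realization of the costs we have
$$\frac{c(u,\hat v)}K+d(\hat v)\le\min_v\Bigl[\frac{b'c(u,v)}K+d(v)\Bigr]\le\min_v\Bigl[\frac{b\,c(u,v)}K+d(v)\Bigr].$$
The right side has expectation $d(u)-S_u(K/b)$. Hence
$$\Delta\ge S_u(K/b)+\mathbb E\,c(u,\hat v)/K,$$
which gives the first two claims. For the third, $K\,\mathbb E\,d(\hat v)-Q_u(K)=KS_u(K)-K\Delta\le KS_u(K)$. ∎

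### A.2 Proof of Lemma 3.3

Suppose that no rate works. Then for $j=1,\dots,J$,
$$S_u(b^j)>b^{J-j}\bigl(S_u(b^{j-1})+d(u)/n\bigr).$$
Chaining these inequalities gives $S_u(b^J)>b^{J(J-1)/2}\,d(u)/n\ge d(u)$. This contradicts $S_u(b^J)\le d(u)$. ∎

### A.3 Proof of Lemma 3.4

The identity $\Psi(X,0)=X$ is immediate, and $\Psi$ is continuous at $y=0$. For $y>0$, the partial derivatives are
$$(\Psi_X,\Psi_y)=\begin{cases}\bigl(0,\ L(\ln(M/y)-1)\bigr), & X<Ly,\\[2pt] \bigl(1-Ly/X,\ L(\ln(LM/X)-1)\bigr), & X>Ly.\end{cases}$$
The two formulas for $\Psi$ and for its derivatives agree on $X=Ly$. So $\Psi$ is continuously differentiable for $y>0$. On the stated rectangle, $0\le\Psi_X\le1$ and $\Psi_y\ge0$.

Along the line $X=R+Ky$, the second derivative in $y$ is $-L/y$ in the first region. In the second region it is
$$-\frac{LK}{R+Ky}-\frac{LKR}{(R+Ky)^2}.$$
Both are nonpositive, and the first derivative is continuous. So the restriction to the line is concave. ∎

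## Appendix B. Proofs of the lemmas in Section 6

### B.1 Proof of Lemma 6.2

Choose a type $i$ with $x\in[\rho^i,\rho^{i+1}]$. Then $\chi_i(x)=\eta/10$, and $\chi_j(x)\ge0$ for $j>i$. The types $j<i$ have total probability at most $\eta\pi_i/200$, and each has $\chi_j(x)\ge-10$. Hence
$$\bar\chi(x)\ge\eta\pi_i/10-\eta\pi_i/20\ge\eta\pi_0/20=4\zeta .\qquad ∎$$

### B.2 Proof of Lemma 6.3

The function $\chi$ is bounded, and it is constant outside $[1/\rho,\rho^2]$. So there is a constant $C\ge1$, depending only on $b$, such that for all $\ell$ and all $x,y>0$,
$$|\chi_\ell'(y)|\le\frac Cy,\qquad|\chi_\ell''(y)|\le\frac C{y^2},\qquad|\chi_\ell(y)-\chi_\ell(x)|\le\frac{C|y-x|}{2x}.$$
The last bound follows from the mean value theorem when $y\ge x/2$, and from boundedness otherwise. Note also that $a\delta\le\zeta/K^2$.

1. The second derivative $\chi_\ell''$ vanishes for $y>\rho^2K$. So $a\delta|\chi_\ell''(y)|\le1/(8y^3)$ for all $y$ when $K$ is large. Hence $f(y)-1/(16y)$ is convex. The function $1/(16y)$ exceeds its tangent at $x$ by exactly $D(y)$.

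2. We have
$$f'(x)=\tfrac12-\tfrac1{8x^2}+a\delta\chi_\ell'(x),\qquad f(x)-xf'(x)=\tfrac1{4x}+a+a\delta\bigl(\chi_\ell(x)-x\chi_\ell'(x)\bigr).$$
The claims follow from $x\ge1$, $a\ge1/8$ and the bounds above.

3. If $|y-x|\ge\varepsilon x$, then $|y-x|/y\ge\varepsilon/2$. So $D(y)\ge\varepsilon|y-x|/(32x^2)$, and $x\le K$.

4. Both expressions are at most $Ca\delta|y-x|/x$. If $|y-x|<\zeta x/C$, this is at most $a\delta\zeta$. Otherwise, part 3 gives $D(y)\ge\zeta|y-x|/(32CKx)$, which is at least $Ca\delta|y-x|/x$ for large $K$.

5. For $y\ge1$ we have $f(y)\le y/2+1/8+2a$. Use $a\le K/8$ in general, and $a=1/8$ when $\tau=0$. ∎
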